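# A short proof of the Strauss lemma on manifolds with symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Große and Schneider proved that a Besov or Triebel–Lizorkin function on a manifold of bounded geometry, invariant under a compact group of isometries, is bounded pointwise by a negative power of the orbit volume. We prove their theorem, with all its limiting cases, directly from the definition of the spaces. The proof averages the Littlewood–Paley series over the group and then uses Fubini's theorem and the inequalities of Hölder and Chebyshev. It also shows that one of their two geometric hypotheses is unnecessary.

## 1. Statement and background

Let $M$ be a connected complete Riemannian $n$-manifold of bounded geometry: the injectivity radius is positive, and the curvature tensor and each of its covariant derivatives are bounded. Let $G$ be a compact group of isometries of $M$, with Haar probability measure $dg$. Let $\tilde M$ be the principal stratum, and put
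$$m=\dim(\tilde M/G),\qquad d=n-m,\qquad V(x)=\operatorname{vol}_d(Gx)\quad(x\in\tilde M).$$
The set $\tilde M$ is open and dense, and $\tilde M\to\tilde M/G$ is a smooth fibre bundle with compact fibres [1]. Hence $V$ is positive and continuous.

Große and Schneider [5, Assumption 12(i)] assume that there are coverings adapted to the action with the following properties.

> **(H)** There is $c>0$ such that for each $j\ge1$ one can choose orbits $O_{j,k}$, and $2^{-j}$-separated points $x_{j,k,1},\dots,x_{j,k,H_{j,k}}$ in each $O_{j,k}$, so that the balls $B(x_{j,k,\ell},2^{1-j})$ cover $M$ and
> $$H_{j,k}\ge c\,2^{jd}V(x)\qquad\text{whenever } x\in\tilde M\cap B(x_{j,k,\ell},2^{1-j}).$$

**Theorem.** *Assume (H), and let $0<q\le\infty$. Let $Y$ be one of the following spaces:*

1. *$B^s_{p,q}(M)$ with $1\le p\le\infty$, where either $s>m/p$, or $s=m/p$ and $q\le1$;*
2. *$F^s_{p,q}(M)$ with $1\le p<\infty$, where either $s>m/p$, or $s=m/p$ and $p=1$.*

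*Then every $G$-invariant $f\in Y$ coincides on $\tilde M$ with a continuous function, and*
$$|f(x)|\le C\,V(x)^{-1/p}\,\|f\|_Y\qquad(x\in\tilde M),\tag{1}$$
*with $C$ independent of $f$ and $x$.*

### Previous results

For radial functions on $\mathbb R^n$, inequality (1) goes back to Strauss [13] for $H^1$ and Lions [6] for $W^1_p$. Sickel and Skrzypczak [9] treated radial Besov and Triebel–Lizorkin spaces. Sickel, Skrzypczak and Vybíral [10] treated the limiting radial $F$-spaces, and Skrzypczak [11] considered closed subgroups of $O(n)$. These three papers use atomic decompositions adapted to the symmetry. De Nápoli and Drelichman [2] gave an elementary proof for radial Bessel potentials on $\mathbb R^n$ with $p>1$ and $s>1/p$, which excludes the limiting cases.

The theorem on manifolds is due to Große and Schneider [5, Theorem 15], and theirs is the only proof I know in this generality. They take $q\ge1$. Besides (H), they assume
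$$\operatorname{vol}(P_{j,k_j}\setminus P_{j+1,k_{j+1}})\ge c\,2^{-jn}H_{j,k_j}\tag{P}$$
for nested sequences of the tubes $P_{j,k}=\bigcup_\ell B(x_{j,k,\ell},2^{1-j})$. Their proof rests on Skrzypczak's optimal atomic decomposition [12], whose atoms are built from the heat semigroup of $M$ and whose coefficients are constant along orbits.

### What is new

The main contribution is the proof in Sections 3–5. It uses no atomic decomposition, heat kernel estimate or maximal inequality, and it quotes no trace or embedding theorem. It removes hypothesis (P) and allows $q<1$. Section 6, which the proof does not use, shows that the one consequence of (H) we need is also necessary.

The link between Strauss inequalities and trace inequalities is familiar in the radial case; see [15]. Trace estimates like Lemma 2 below are also of a known type (compare [3, 8]), and I claim no novelty for that lemma's statement. Its short proof at the endpoint draws on two classical ideas. One is that a band-limited function cannot concentrate on a thin set, as in the Logvinenko–Sereda theorem [7]. The other is to stop a sum over scales when it becomes large, as in Frazier and Jawerth [3]. No result from these papers is used.

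## 2. The spaces

We write $a\lesssim b$ for $a\le Cb$, where $C$ depends only on the fixed geometric data and the parameters of the space.

Fix a geodesic trivialization of $M$ as in [14, §7.2]. It consists of a locally finite cover by balls $U_\alpha$ ($\alpha\in I$, with $I$ countable) of a small common radius $\rho<1/2$, normal coordinates $\kappa_\alpha:\{|y|<\rho\}\to U_\alpha$, and a partition of unity $h_\alpha\in C_c^\infty(U_\alpha)$ with uniformly bounded derivatives. The proof uses these standard features of bounded geometry:

- each point lies in at most $L$ of the sets $U_\alpha$;
- the maps $\kappa_\alpha$ have a common Lipschitz constant $\Lambda$;
- $r^n\lesssim\operatorname{vol}B(x,r)\lesssim r^n$ for $0<r\le3$.

Let $X=I\times\mathbb R^n$ be a disjoint union of copies of $\mathbb R^n$, each with Lebesgue measure. Balls, convolutions and Fourier transforms on $X$ are taken within each copy, and $\|\cdot\|_p$ denotes the norm of $L_p(X)$.

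Let $\Delta_j$, $j\ge0$, be the usual inhomogeneous Littlewood–Paley operators on $\mathbb R^n$, with $\sum_j\Delta_j=\mathrm{Id}$. For $f\in\mathcal D'(M)$ define functions on $X$ by
$$u_j(\alpha,\cdot)=\Delta_j\big[(h_\alpha f)\circ\kappa_\alpha\big].\tag{2}$$
On each copy, $u_j$ is a Schwartz function with Fourier support in $\{|\xi|\le2^{j+1}\}$. In this notation the definitions in [5, 14] read
$$\|f\|_{F^s_{p,q}(M)}=\Big\|\,\big\|(2^{js}u_j)_{j\ge0}\big\|_{\ell_q}\Big\|_p\qquad(p<\infty\ \text{ or }\ p=q=\infty)$$
and
$$B^s_{p,q}(M)=\big(F^{s-1/2}_{p,p}(M),\,F^{s+1/2}_{p,p}(M)\big)_{1/2,\,q}.$$
Other admissible trivializations and other interpolation endpoints give equivalent quasi-norms [4, 14].

The definitions give
$$\sup_j2^{js}\|u_j\|_p\le\|f\|_{F^s_{p,q}(M)},\qquad \big\|(2^{js}\|u_j\|_p)_{j\ge0}\big\|_{\ell_q}\lesssim\|f\|_{B^s_{p,q}(M)}.\tag{3}$$
The first inequality is immediate. Applying it to both terms of a splitting $f=f'+f''$ yields
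$$2^{js}\|u_j\|_p\le2^{j/2}\inf_{f=f'+f''}\Big(\|f'\|_{F^{s-1/2}_{p,p}}+2^{-j}\|f''\|_{F^{s+1/2}_{p,p}}\Big).$$
The $\ell_q$-norm of the right side over $j\in\mathbb Z$ is the discrete form of the interpolation norm. This proves the second inequality.

## 3. The measure of a ball in an orbit

Let $\mu_x$ be the image of $dg$ under $g\mapsto gx$. It is the invariant probability measure on the orbit $Gx$.

**Lemma 1.** *Hypothesis (H) implies*
$$\mu_x(B(x,r))\lesssim\frac{r^d}{V(x)}\qquad(x\in\tilde M,\ 0<r\le1).\tag{O}$$

*Proof.* It suffices to take $r=2^{1-j}$ with $j\ge1$. Choose $k,\ell_0$ with $x\in B(x_{j,k,\ell_0},r)$. The balls $B_\ell=B(x_{j,k,\ell},2r)$, $1\le\ell\le H_{j,k}$, are $G$-translates of one another, so they have the same $\mu_x$-measure. Moreover $B_{\ell_0}\supset B(x,r)$.

The balls $B(x_{j,k,\ell},r/4)$ are disjoint, and those for which $B_\ell$ contains a given point $z$ lie in $B(z,3r)$. Comparing volumes shows that the $B_\ell$ have bounded overlap. Therefore
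$$c\,2^{jd}V(x)\,\mu_x(B(x,r))\le H_{j,k}\,\mu_x(B_{\ell_0})=\sum_\ell\mu_x(B_\ell)\lesssim1.\qquad\square$$

From now on we use only (O).

## 4. A Euclidean estimate

**Lemma 2.** *Let $u_j$ be as in (2), and let $A>0$. Let $\nu$ be a positive Borel measure on $X$ such that $\nu(X)\le L$ and $\nu(B)\le Ar^{n-m}$ for every ball $B$ of any radius $r>0$.*

*(a) For $1\le p\le\infty$,*
$$\int|u_j|\,d\nu\lesssim(A2^{jm})^{1/p}\,\|u_j\|_p.$$

*(b) Suppose that $m>0$ and that $\Phi=\sup_j2^{jm}|u_j|$ belongs to $L_1(X)$. Then for all integers $J\ge0$ and all $\lambda\ge0$,*
$$\sum_{j\ge J}\int|u_j|\,d\nu\lesssim A\,\|(\Phi-\lambda)_+\|_1+\lambda2^{-Jm}.$$

*The implied constants depend only on $n$, $m$ and $L$.*

Inequality (1) needs only $J=\lambda=0$ in (b). The general form will give continuity.

*Proof.* Fix a Schwartz function $K$ whose Fourier multiplier equals $1$ on $\{|\xi|\le2\}$, and put $Q(y)=(1+|y|)^{-n-1}$. Write $K_j=2^{jn}K(2^j\cdot)$ and $Q_j=2^{jn}Q(2^j\cdot)$. Then
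$$u_j=K_j*u_j,\qquad |K|\lesssim Q^2\le Q.$$
Put $w_j=Q_j*\nu$. Fubini's theorem gives
$$\int|u_j|\,d\nu\lesssim\int|u_j|\,w_j,\qquad\|w_j\|_1\lesssim1,\qquad\|w_j\|_\infty\lesssim A2^{jm}.\tag{4}$$
For the last bound, insert the hypothesis on $\nu$ into
$$w_j(y)=(n+1)\,2^{jn}\int_0^\infty\frac{\nu(B(y,2^{-j}t))}{(1+t)^{n+2}}\,dt.$$

(a) Hölder's inequality gives
$$\int|u_j|\,w_j\le\|u_j\|_p\,\|w_j\|_\infty^{1/p}\,\|w_j\|_1^{1-1/p}.$$
Now apply (4).

(b) Put
$$b_j=|u_j|\,w_j,\qquad T_j=\sum_{i\ge j}2^{-im}w_i.$$
By (4), each $b_j$ is integrable, and it suffices to estimate $\sum_{j\ge J}\int b_j$. Since $m>0$ and $Q_j*w_i=Q_i*w_j$, (4) also gives
$$\|T_j\|_1\lesssim2^{-jm},\qquad Q_j*T_j=\sum_{i\ge j}2^{-im}\,Q_i*w_j\lesssim A.\tag{5}$$

We first show that half of the mass of $b_j$ lies where $T_j\lesssim A$. The triangle inequality gives $Q(a)Q(b)\le Q(a+b)$, and hence $Q(2^j(y-z))\,w_j(y)\le w_j(z)$. Since $|K|\lesssim Q^2$, it follows that
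$$b_j(y)\le\int|K_j(y-z)|\,w_j(y)\,|u_j(z)|\,dz\lesssim(Q_j*b_j)(y).$$
Multiply by $T_j$, integrate, and use Fubini's theorem and (5). This gives a constant $C_0$ such that
$$\int b_jT_j\le C_0A\int b_j.$$
Set $R=2C_0A$. By Chebyshev's inequality, $\int_{\{T_j>R\}}b_j\le\frac12\int b_j$. Therefore
$$\int b_j\le2\int_{\{T_j\le R\}}b_j\le2\int_{\{T_j\le R\}}\Phi\,2^{-jm}w_j.\tag{6}$$

Next, at every point of $X$,
$$\sum_{j\ge J:\ T_j\le R}2^{-jm}w_j\le\min(R,T_J).$$
Indeed, the sum is either empty or equal to $T_{j_0}$, where $j_0$ is its first index. Summing (6) over $j\ge J$ now gives
$$\sum_{j\ge J}\int b_j\le2\int\Phi\,\min(R,T_J)\le2R\,\|(\Phi-\lambda)_+\|_1+2\lambda\|T_J\|_1.$$
Together with (5), this proves (b). $\square$

## 5. Proof of the theorem

Let $f\in Y$ be $G$-invariant, and define $u_j$ by (2).

**Averaging the series.** Choose $\chi_\alpha\in C_c^\infty(U_\alpha)$ with $0\le\chi_\alpha\le1$ and $\chi_\alpha=1$ on $\operatorname{supp}h_\alpha$. Put
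$$v_j=\sum_\alpha\chi_\alpha\cdot\big(u_j(\alpha,\cdot)\circ\kappa_\alpha^{-1}\big),\qquad f_j(x)=\int_Gv_j(gx)\,dg.$$
These functions are smooth, and each $f_j$ is invariant. Since the cover is locally finite, $\sum_jv_j=\sum_\alpha\chi_\alpha h_\alpha f=f$ in $\mathcal D'(M)$. Averaging over $G$ fixes $f$. It is continuous on $\mathcal D'(M)$, being the transpose of averaging on test functions. Hence
$$f=\sum_{j\ge0}f_j\quad\text{in }\mathcal D'(M).\tag{7}$$

For $x\in\tilde M$, let $\nu_x$ be the measure on $X$ whose restriction to the copy indexed by $\alpha$ is the image of $\chi_\alpha\mu_x$ under $\kappa_\alpha^{-1}$. Then
$$f_j(x)=\int u_j\,d\nu_x,\qquad\nu_x(X)\le L.$$
Take a ball of radius $r$ in the copy indexed by $\alpha$. Its intersection with the chart domain is mapped by $\kappa_\alpha$ to a set of diameter less than $r'=\min(3\Lambda r,1)$. This set either misses $Gx$ or lies in $B(gx,r')$ for some $g\in G$. So the ball has $\nu_x$-measure at most $\mu_x(B(x,r'))$, which is $\lesssim r^d/V(x)$ by (O). Thus Lemma 2 applies to $\nu_x$ with $A=C/V(x)$.

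**All Besov cases, and the $F$-cases with $s>m/p$.** Lemma 2(a) and (3) give
$$\sum_j\ \sup_{x\in\tilde M}V(x)^{1/p}|f_j(x)|\lesssim\sum_j2^{jm/p}\|u_j\|_p\lesssim\|f\|_Y.$$
The last step sums a geometric series if $s>m/p$, and uses $\ell_q\subset\ell_1$ if $s=m/p$ and $q\le1$. So the series (7) converges locally uniformly on $\tilde M$. Its sum is continuous, represents $f$ there, and satisfies (1).

**The case $Y=F^m_{1,q}(M)$ with $m>0$.** Here $\|\Phi\|_1\le\|f\|_Y$ by definition. Lemma 2(b) gives
$$\sum_{j\ge J}|f_j(x)|\lesssim V(x)^{-1}\|(\Phi-\lambda)_+\|_1+\lambda2^{-Jm}.$$
Taking first $\lambda$ and then $J$ large shows that (7) converges locally uniformly on $\tilde M$, so $f$ is continuous there. Taking $J=\lambda=0$ gives (1).

**The case $Y=F^0_{1,q}(M)$ with $m=0$.** A principal orbit is now open and compact, so it equals $M$. Thus $V$ and all the $f_j$ are constant, and by (7) so is $f$. Then $|f(x)|=\|f\|_Y/\|1\|_Y$, which gives (1).

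This completes the proof. $\square$

## 6. Condition (O) is necessary

Since $\mu_x$ is the normalized volume of the orbit, (O) says that
$$\operatorname{vol}_d(Gx\cap B(x,r))\lesssim r^d\qquad(x\in\tilde M,\ 0<r\le1).$$
This is exactly the condition under which the conclusion of the theorem holds.

**Proposition.** *Do not assume (H). If (1) holds for all invariant $f$ in the single space $F^m_{1,1}(M)$, then (O) holds. Consequently (1) holds for every space listed in the theorem.*

*Proof.* If $m=0$, then (O) is the upper volume bound for balls. Let $m\ge1$. Fix a nonnegative $\eta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. For $z\in M$ and $0<r\le r_0$, with $r_0$ small and fixed, put $\psi_z=\eta(\operatorname{dist}(z,\cdot)/r)$.

By bounded geometry, changes of normal coordinates have uniformly bounded derivatives. Hence $v=(h_\alpha\psi_z)\circ\kappa_\alpha$ satisfies $\|\partial^\beta v\|_{L_1}\lesssim r^{n-|\beta|}$ for $|\beta|\le m+1$, and it is nonzero for only boundedly many $\alpha$. Bernstein's inequality gives
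$$\|\Delta_jv\|_{L_1}\lesssim r^n\min\big(1,(2^jr)^{-m-1}\big).$$
Multiplying by $2^{jm}$ and summing, we get $\|\psi_z\|_{F^m_{1,1}(M)}\lesssim r^d$ uniformly in $z$.

By Minkowski's inequality, the smooth invariant function $f=\int_G\psi_{gx}\,dg$ obeys the same bound. So (1) gives
$$\mu_x(B(x,r))\le f(x)\lesssim r^d/V(x).$$
For $r_0<r\le1$, cover $Gx\cap B(x,1)$ by boundedly many balls of radius $r_0$ centred on $Gx$. This proves (O). The last assertion holds because Section 5 uses only (O). $\square$
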